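\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\renewcommand{\H}{\mathbb H}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{{\sf Im}\,}
\renewcommand{\Re}{{\sf Re}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Valiron and Abel equations]{Valiron and Abel equations in several variables: existence theorems and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
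We solve the Valiron equation for every hyperbolic self-map of a convex domain, as a case of a criterion valid on all complex manifolds. On a bounded symmetric domain, we show that the Abel equation has a solution with values in the half-plane exactly when the map has non-zero step. The Baker--Pommerenke theorem, on the other hand, fails in the polydisc and in the ball of every dimension $N\ge2$: some parabolic self-maps admit no solution of the Abel equation at all. For $N\geq3$ the map can be taken univalent, with an abstract basin on which all holomorphic functions are constant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f$ be a holomorphic self-map of the unit disc $\Delta$ without fixed points, and let $\H$ be the upper half-plane. Three classical theorems, brought into one framework by Cowen \cite{Co}, semi-conjugate $f$ to an affine map. If $f$ is hyperbolic with dilation $\lambda_f$, the {\sl Valiron equation} $\Theta\circ f=\Theta/\lambda_f$ has a holomorphic solution with values in $\H$ (Valiron \cite{Va}). If $f$ is parabolic of non-zero step, so does the {\sl Abel equation} $\Theta\circ f=\Theta\pm1$ (Pommerenke \cite{Po}). If $f$ is parabolic of zero step, the Abel equation has a solution with values in $\C$ (Baker and Pommerenke \cite{BaPo}).

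In the ball $\B^N$, such equations were first studied under additional hypotheses on $f$, see \cite{Ba,BGP,Ju}. The canonical semi-models of Arosio and Bracci \cite{AB,A1} removed these hypotheses for the Valiron equation, and Altavilla, Arosio and Guerini \cite{AAG} extended that theory to strongly convex domains with $C^3$ boundary. Arosio and Gumenyuk \cite{AG} proved the theorems of Valiron and Pommerenke in the polydisc $\Delta^N$. They classify self-maps by the divergence rate $c(f)$ with respect to the Kobayashi distance, and we do the same (see Section~\ref{S_prel}). These works leave out the third theorem. That maps of zero step behave differently in $\B^2$ and in $\Delta$ was shown by Arosio, Bracci and Gaussier \cite{ABG}, but their examples do admit a solution of the Abel equation.

We extend the first two theorems and disprove the third in several variables. Let $c^*(f)$ be the divergence rate with respect to the Carath\'eodory distance.

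\begin{theorem}\label{TH_V}
Let $f$ be a holomorphic self-map of a complex manifold $X$ and let $\mu>1$. The equation $\Theta\circ f=\mu\Theta$ has a holomorphic solution $\Theta\colon X\to\H$ if and only if $\log\mu\le c^*(f)$. If $\log\mu=c(f)$, every solution satisfies $\bigcup_{n\ge0}\mu^{-n}\Theta(X)=\H$.

In particular, if $X\subset\C^N$ is any convex domain and $f$ is hyperbolic, there is a holomorphic $\Theta\colon X\to\H$ with
$$\Theta\circ f=\frac1{\lambda_f}\,\Theta\qquad\text{and}\qquad\bigcup_{n\ge0}\lambda_f^n\,\Theta(X)=\H.$$
\end{theorem}

\begin{theorem}\label{TH_A}
Let $f$ be a holomorphic self-map of a bounded symmetric domain $D$. There is a holomorphic $\Theta\colon D\to\H$ with $\Theta\circ f=\Theta+\alpha$ for some $\alpha\in\{-1,1\}$ if and only if $f$ is of non-zero step. If moreover $f$ is parabolic, $\Theta$ can be chosen so that $\bigcup_{n\ge0}(\Theta(D)-n\alpha)=\H$.
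\end{theorem}

For the polydisc, these statements give back the two main theorems of \cite{AG}. The next result shows that the hypothesis on the step cannot be dropped, even if solutions with values in $\C$ are allowed.

\begin{theorem}\label{TH_Z}
\begin{enumerate}
\item[(i)] Every bounded symmetric domain $D$ of dimension $N\ge2$ has a parabolic self-map $f$, with step identically zero, such that the following holds: if $h\colon D\to Y$ is a holomorphic map to a complex manifold and $h\circ f=\varphi\circ h$ for an injective $\varphi\colon Y\to Y$, then $h$ is constant.
\item[(ii)] Let $D=\Delta^N$ or $D=\B^N$, with $N\ge3$. There is a \emph{univalent} parabolic self-map $f$ of $D$, with step identically zero, such that
$$\bigcap_{n\ge0}\{H\circ f^n\colon H\in\mathcal O(D)\}=\C.$$
\end{enumerate}
In both cases the equation $\Theta\circ f=\Theta+1$ has no holomorphic solution $\Theta\colon D\to\C$.
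\end{theorem}

A univalent self-map of $\B^N$ has a model whose base space $\Omega$ is its abstract basin of attraction \cite{AB}. In the last question of \cite[Section 4]{A2}, Arosio asks whether $\Omega$ is always biholomorphic to some $\B^k\times\C^{N-k}$. By (ii), the answer is negative for every $N\ge3$: see Corollary~\ref{COR}. Non-Stein increasing unions of balls go back to Forn\ae ss \cite{Fo}, and Boc Thaler and Forstneri\v c \cite{BF} constructed a long $\C^2$ without non-constant holomorphic functions. Those constructions choose a new embedding at each stage, whereas here a single map is iterated.

The proof of Theorem~\ref{TH_V}, in Section~\ref{S_V}, uses no models. It combines Karlsson's choice of record times \cite{Ka} with a resolvent argument of Krein--Rutman type. For Theorem~\ref{TH_A}, proved in Section~\ref{S_A}, we reduce to an automorphism as in \cite{AG}. In place of a normal form, we use the roots of a polynomial attached to its Jacobian (Section~\ref{S_aut}). Theorem~\ref{TH_Z} is proved in Section~\ref{S_Z}. The map in (i) alternates between shearing more and more strongly and collapsing a curve to a point. In (ii) the collapse is imitated by the injective map of Wermer \cite{We} that also underlies \cite{Fo}.

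\section{Preliminaries}\label{S_prel}
Manifolds are connected, and $\H$ carries the metric $|dz|/\Im z$. We write $k_X$ and $k_X^*$ for the Kobayashi and Carath\'eodory pseudo-distances of $X$. Thus $k_X^*\le k_X$, with equality on convex domains by Lempert's theorem \cite{Le} (for unbounded ones, by exhaustion).

\begin{definition}
For a holomorphic map $f\colon X\to X$ set
$$c(f)=\lim_{n\to\infty}\frac{k_X(x,f^n(x))}n,\qquad c^*(f)=\lim_{n\to\infty}\frac{k^*_X(x,f^n(x))}n.$$
The limits exist by subadditivity and do not depend on $x$. Following \cite{AG}, we call $f$ {\sl hyperbolic}, with {\sl dilation} $\lambda_f=e^{-c(f)}$, if $c(f)>0$, and {\sl parabolic} if $c(f)=0$ and $f$ has no fixed point. The {\sl step} of $f$ is $s(x)=\lim_n k_X(f^n(x),f^{n+1}(x))$, and $f$ is of {\sl non-zero step} if $s(x)>0$ for all $x$.
\end{definition}
Note that $c(f)\le s(x)$ for all $x$. We use the following part of Arosio's theorem on canonical semi-models \cite{A1}.

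\begin{theorem}\label{TH_model}
Let $X$ be Kobayashi hyperbolic with $X/\Aut(X)$ compact, and let $f\colon X\to X$ be holomorphic. There are a holomorphic retract $Z$ of $X$, a holomorphic map $\ell\colon X\to Z$ and $\tau\in\Aut(Z)$ such that $\ell\circ f=\tau\circ\ell$, $Z=\bigcup_{n\ge0}\tau^{-n}(\ell(X))$, $c(\tau)=c(f)$, and
$$\lim_{n\to\infty} k_X(f^n(x),f^n(y))=k_Z(\ell(x),\ell(y))\qquad\text{for all }x,y\in X.$$
\end{theorem}

For standard facts on bounded symmetric domains, and on their convex Harish-Chandra realization, see \cite{He,Lo}. The next lemma is known; we recall the argument.

\begin{lemma}\label{LM_retract}
A holomorphic retract $Z$ of a bounded symmetric domain $D$ is a point or is biholomorphic to a bounded symmetric domain.
\end{lemma}
\begin{proof}
Let $\pi\colon D\to Z$ be a retraction and let $\sigma_x$ be the symmetry of $D$ at $x\in Z$. The map $\pi\circ\sigma_x|_Z$ fixes $x$ with differential $-\mathrm{id}$, so it is an involution by Cartan's uniqueness theorem. Since $\Aut(Z)$ acts properly, it preserves a Hermitian metric. Hence $Z$ is a Hermitian symmetric space. Being a submanifold of a bounded domain, it has no compact or flat factor.
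\end{proof}

\section{Parabolic automorphisms of bounded symmetric domains}\label{S_aut}
Miebach \cite{Mi} used the Jordan decomposition to prove that quotients of bounded homogeneous domains by discrete cyclic groups are Stein. This yields $\C$-valued solutions of the Abel equation for automorphisms. We need values in $\H$.

\begin{proposition}\label{PR_aut}
Let $\tau$ be a parabolic automorphism of a bounded symmetric domain $Z$. There are $\alpha\in\{-1,1\}$ and a holomorphic surjection $A\colon Z\to\H$ with $A\circ\tau=A+\alpha$.
\end{proposition}
\begin{proof}
The identity component $G$ of $\Aut(Z)$ is semisimple with trivial center and has finite index. Choose $m\geq1$ with $\tau^m\in G$ and take the Jordan decomposition $\tau^m=g_eg_h\exp\xi$ in $G$ \cite[Section 2]{Ko}. The three factors commute, $g_e$ lies in a compact subgroup, $\Ad g_h$ is diagonalizable with positive eigenvalues, and $\ad\xi$ is nilpotent. By uniqueness of the decomposition, $\tau$ and $g_e$ commute with $u_t=\exp t\xi$ for all $t\in\R$.

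Fix $o\in Z$. Since $k_Z$ is a geodesic distance and $G$ is transitive, each $g\in G$ is a product of at most $1+k_Z(o,g(o))$ elements of the compact set $\{g'\colon k_Z(o,g'(o))\le1\}$. Hence $\log\|\Ad g\|\le C(1+k_Z(o,g(o)))$. As $c(\tau)=0$, the spectral radius of $\Ad\tau^m$ is at most $1$. Its determinant is $1$, so $g_h=\mathrm{id}$. Moreover $\xi\ne0$, since otherwise $\tau$ would lie in a compact group and have a fixed point.

Take the Harish-Chandra realization of $Z$ centered at a fixed point of $g_e$. Then $g_e$ is linear. The complexified Lie algebra of $G$, as a space of holomorphic vector fields on $Z$, contains the constant fields. Pull-back by $u_t$ acts on this space as the exponential of $t$ times a nilpotent operator. So the entries of $(du_t(z))^{-1}$ are polynomials in $t$, and
$$P(t,z):=\frac1{\det du_t(z)}=\sum_{j=0}^d c_j(z)\,t^j,\qquad c_j\in\mathcal O(Z),\quad c_d\not\equiv0.$$
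For real $t$ the function $P(t,\cdot)$ has no zeros. By Hurwitz's theorem, neither has $c_d=\lim_{t\to\infty}t^{-d}P(t,\cdot)$. Also $d\ge1$. Otherwise $u_1$ would preserve the finite Lebesgue measure of $Z$ and have recurrent points, which is impossible because $u_n\to\infty$ in $G$ and $G$ acts properly.

Thus the numbers of roots of $P(\cdot,z)$ in $\H$ and in $-\H$ do not depend on $z$. Fix one of the two half-planes that contains roots, and let $B(z)$ be the mean of the roots in it, counted with multiplicity. By the argument principle $B$ is holomorphic. The chain rule gives
$$P(t+t',z)=P(t,u_{t'}(z))\,P(t',z),\qquad P(t,g_e(z))=P(t,z).$$
Hence $B\circ u_t=B-t$ and $B\circ g_e=B$. Changing the sign of $B$ if necessary, we obtain $B\colon Z\to\H$ with $B\circ u_t=B+\alpha t$ and $B\circ\tau^m=B+\alpha$, where $\alpha=\pm1$.

The function $A=\sum_{j=0}^{m-1}B\circ\tau^j$ satisfies $A\circ\tau=A+\alpha$ and $A\circ u_t=A+m\alpha t$. So $A(Z)\subset\H$ is a horizontal strip or a half-plane. A translation of a strip has positive divergence rate, so the first case would give $c(\tau)>0$. Subtracting an imaginary constant, we get $A(Z)=\H$.
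\end{proof}

\section{The Valiron equation}\label{S_V}
\begin{proof}[Proof of Theorem~\ref{TH_V}]
If $\Theta$ is a solution, then
$$k_X^*(x,f^n(x))\ge k_\H(\Theta(x),\mu^n\Theta(x))\ge n\log\mu,$$
so $\log\mu\le c^*(f)$. For the converse it suffices to treat $\mu=e^{c^*(f)}>1$, because smaller values are obtained from the powers $\Theta^\theta$ with $0<\theta<1$.

Fix $x_0\in X$ and set $x_n=f^n(x_0)$ and $d_n=k_X^*(x_0,x_n)$. The family $\mathcal F$ of holomorphic functions $h\colon X\to\H$ with $h(x_0)=i$ is compact, so there are $h_n\in\mathcal F$ with $h_n(x_n)=ie^{d_n}$. Since $\log\Im$ is $1$-Lipschitz on $\H$,
$$\Im h_n(x_j)\ge\exp\big(d_n-k_X^*(x_j,x_n)\big)\ge\exp(d_n-d_{n-j}),\qquad 0\le j\le n.$$
Let $\beta<\log\mu$. Then $d_n-\beta n\to\infty$, so there are arbitrarily large $n$ such that $d_n-\beta n\ge d_m-\beta m$ for all $m\le n$. For these $n$ we have $\Im h_n(x_j)\ge e^{\beta j}$ for $j\le n$. Letting $n\to\infty$ and $\beta\to\log\mu$, we find $h\in\mathcal F$ with
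$$\mu^j\le\Im h(x_j)\le e^{d_j}\qquad\text{for all }j\ge0.$$
For $\nu>\mu$ put
$$H_\nu=\sum_{j\ge0}\nu^{-j}\big(h\circ f^j-\Re h(x_j)\big),\qquad m_\nu=\sum_{j\ge0}\nu^{-j}\,\Im h(x_j).$$
The $j$-th term of $H_\nu$ is $\nu^{-j}\Im h(x_j)$ times an element of $\mathcal F$. Hence both series converge, the first locally uniformly, and $H_\nu/m_\nu\in\mathcal F$. Moreover
$$\Im H_\nu\circ f=\nu\,(\Im H_\nu-\Im h),\qquad m_\nu\ge\sum_{j\ge0}(\mu/\nu)^j\to\infty\quad\text{as }\nu\downarrow\mu.$$
So a limit point $V\in\mathcal F$ of $H_\nu/m_\nu$ as $\nu\downarrow\mu$ satisfies $V\circ f=\mu V+b$ for some $b\in\R$. Then $\Theta=V+b/(\mu-1)$ is a solution.

Now let $\Theta$ be a solution with $\log\mu=c(f)$, and suppose that $q\in\H$ is not in $\Lambda=\bigcup_{n\ge0}\mu^{-n}\Theta(X)$. Since $\mu\Lambda=\Lambda$, the function $\Theta$ takes values in $U=\H\setminus\{\mu^nq\colon n\in\mathbb Z\}$. Let $\varrho$ be the hyperbolic density of $U$. The continuous function $|z|\varrho(z)$ is invariant under $z\mapsto\mu z$ and strictly larger than $|z|/\Im z\ge1$. It tends to infinity at the punctures and as $\arg z\to0,\pi$. Hence it has a minimum $\kappa>1$, and $k_U(z,\mu^nz)\ge\kappa n\log\mu$. This gives $c(f)\ge\kappa\log\mu$, a contradiction.

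Finally, on a convex domain $c^*(f)=c(f)$ by Lempert's theorem.
\end{proof}

\section{The Abel equation}\label{S_A}
\begin{proof}[Proof of Theorem~\ref{TH_A}]
As observed in \cite[Section 6]{AG}, a solution $\Theta$ forces $s(x)\ge k_\H(\Theta(x),\Theta(x)+\alpha)>0$.

Conversely, let $f$ be of non-zero step. If $f$ is hyperbolic, Theorem~\ref{TH_V} gives a solution $V\colon D\to\H$ of the Valiron equation, and we take $\Theta=(\log V)/c(f)$. Otherwise $f$ is parabolic. Let $(Z,\ell,\tau)$ be as in Theorem~\ref{TH_model}. Every point of $Z$ has the form $\tau^{-n}(\ell(x))$, and $\tau$ moves it by the distance $s(x)>0$. Since $c(\tau)=0$, the automorphism $\tau$ is parabolic. By Lemma~\ref{LM_retract} and Proposition~\ref{PR_aut} there is a surjection $A\colon Z\to\H$ with $A\circ\tau=A+\alpha$. Then $\Theta=A\circ\ell$ solves the Abel equation, and
$$\bigcup_{n\ge0}(\Theta(D)-n\alpha)=A\Big(\bigcup_{n\ge0}\tau^{-n}(\ell(D))\Big)=\H.\qedhere$$
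\end{proof}

\section{The Abel equation for maps of zero step}\label{S_Z}
Let $S=\{z\ne0\colon|\arg z|<\pi/18\}$. On $S$ we have $\Re z^j\ge|z|^j/2$ for $1\le j\le6$. For $N\ge2$ put
$$X=\{(z,y)\in S\times\C^{N-1}\colon\|y\|<\chi(\arg z)\},$$
where either $\|\cdot\|$ is the maximum norm and $\chi\equiv1$, or $\|\cdot\|$ is the Euclidean norm and $\chi(\theta)=\sqrt{\cos9\theta}$. In the first case $X\cong\Delta^N$. In the second, $(z,y)\mapsto(z^9,z^{9/2}y)$ maps $X$ onto the Siegel half-space, so $X\cong\B^N$. The idea of viewing the ball inside a polydisc in this way is from \cite{ABG}. We write $y=(w,t)\in\C\times\C^{N-2}$, and $|\cdot|$ denotes the maximum norm.

\subsection{The maps}
Given integers $n_1\ge100$ and $n_{k+1}\ge100\,n_k$, set $z_k=1+\frac1{k+1}$, $r_k=z_k+n_k$, and
$$a(z)=\sqrt{\frac{z+1}{z+2}}\;\prod_{k\ge1}b_k(z),\qquad b_k(z)=\left(\frac{r_k^2-z^2}{r_k^2+z^2}\right)^2.$$

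\begin{lemma}\label{LM_a}
The function $a$ is holomorphic on $S$ and non-negative on $(0,\infty)$. The $n_k$ can be chosen so that, for an absolute constant $c_1>0$ and all $k$,
\begin{enumerate}
\item[(a)] $|a(z)|\le1-\frac1{4(|z|+2)}$ for $z\in S$;
\item[(b)] $a(z_k+j)\ge c_1(j+1)^{-4}$ for $0\le j<n_k$;
\item[(c)] $|a(z)|\ge c_1|z-r_k|^2/n_k^2$ for $|z-r_k|\le1$;
\item[(d)] $\sum_{m=1}^{n_k}\prod_{j=0}^{m-1}a(z_k+j)\ge k^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $S$ we have $|b_l|\le1$ and $|1-b_l(z)|\le4\min(|z|/r_l,\,r_l/|z|)^2$, so the product converges. Assertion (a) follows from
$$\Big|\frac{z+1}{z+2}\Big|^2=1-\frac{2\Re z+3}{|z+2|^2}\le1-\frac1{|z|+2}.$$
For each $z$ at most one index $l$ satisfies $r_l/5<|z|<5r_l$. The product of all the other factors of $|a(z)|$ is bounded below by an absolute positive constant. This gives (c).

Let $x=z_k+j$ with $0\le j<n_k$. For $l\ge k$ we have $r_l-x\ge1$. For $l<k$, comparing fractional parts, $|r_l-x|\ge z_l-z_k\ge\frac1{(l+1)(l+2)}\ge1/r_l$. So the exceptional factor, if there is one, is at least $\big(\frac{x-r_l}{x+r_l}\big)^2\ge(30x^2)^{-2}$. This gives (b).

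For (d), suppose $n_1,\dots,n_{k-1}$ are chosen. If the factors $b_l$ with $l\ge k$ are omitted from $a$, then $\prod_{j<m}a(z_k+j)$ is bounded below by a positive multiple of $m^{-1/2}$. So the sum of these products over $1\le m\le M$ exceeds $2k^k$ for some $M$. Choose $n_k\ge M$ so large that $\prod_{j<M}\prod_{l\ge k}b_l(z_k+j)\ge1/2$, whatever the later choices are.
\end{proof}

Let $\eps,\delta>0$ be small. We define $f(z,y)=(z',y')$ as follows. If $N=2$,
\begin{equation}\label{EQ_f2}
w'=a(z)w,\qquad z'=z+1+\eps w'.
\end{equation}
If $N\ge3$, call a holomorphic map $p\colon S\times\Delta\to\C^{N-2}$ {\sl admissible} if $|p(z,w)|\le|w|$. Given such a $p$, put $v=t-p(z,w)$ and $\eta(z)=\delta e^{-z^6}$, and set
\begin{equation}\label{EQ_f3}
\begin{aligned}
w'&=aw+\eta v_1,& t_1'&=\eta w\,(aw+2\eta v_1-6\eta),\\
z'&=z+1+\eps w',& t_j'&=\eta v_j\quad(2\le j\le N-2),
\end{aligned}
\end{equation}
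where $a$ and $\eta$ are evaluated at $z$. The formulas for $w'$ and $t_1'$ are a rescaling of Wermer's map $(z,w,t)\mapsto(z,zw+t,zw^2-w+2tw)$. In both cases $f(z,0)=(z+1,0)$.

\begin{lemma}\label{LM_self}
For $\eps,\delta$ small, independently of $p$, the map $f$ is a parabolic self-map of $X$ with step identically zero. If $N\ge3$, it is univalent and $|\det df|\ge|\eta(z)|^N$.
\end{lemma}
\begin{proof}
We have $\|y'\|\le(|a|+C|\eta|)\|y\|$ with $C=C(N)$. So for small $\delta$,
\begin{equation}\label{EQ_contr}
\|y'\|\le\Big(1-\frac1{8(|z|+2)}\Big)\|y\|.
\end{equation}
Also $|\arg(z'-z)|\le\theta_0:=\arcsin\eps$, so $z'\in S$ for small $\eps$. If $|\arg z|\ge\theta_0$, then $|\arg z'|\le|\arg z|$ and hence $\chi(\arg z')\ge\chi(\arg z)$. Otherwise both arguments lie in $[-\theta_0,\theta_0]$, where $\log\chi$ has Lipschitz constant $O(\eps)$, and they differ by $O(1/(|z|+2))$. Together with \eqref{EQ_contr}, this shows that $f(X)\subset X$ for small $\eps$.

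Write $f^n(z,y)=(z^{(n)},y^{(n)})$. Since $|z^{(n)}|\le|z|+2n$, inequality \eqref{EQ_contr} gives $y^{(n)}\to0$, and then $z^{(n)}/n\to1$. In particular there is no fixed point. The automorphisms $(z,y)\mapsto(z/n,y)$ of $X$ send $f^n(x)$ and $f^{n+1}(x)$ to points converging to $(1,0)$. So $s\equiv0$, and hence $c(f)=0$.

Let $N\ge3$. The maps $(z,w,t)\mapsto(z,w,v)$ and $(z,y')\mapsto(z',y')$ are injective with Jacobian $1$. The map $(z,w,v)\mapsto(z,y')$ has Jacobian $\eta^N(6-2v_1)$, and $|v_1|<2$. It is injective too. Indeed,
$$at_1'/\eta=(w')^2-6\eta w'+\eta^2v_1(6-v_1),$$
and $v_1\mapsto v_1(6-v_1)$ is injective for $|v_1|<2$, so $(z,y')$ determines $v$. Then $w$ is determined by $w'$ if $a(z)\ne0$, and by $t_1'=\eta^2w(2v_1-6)$ if $a(z)=0$.
\end{proof}

From now on $\eps$ and $\delta$ are fixed, with $\delta\le1/3$ so small that $\sum_{j\ge0}2\delta e^{-(j+1)^6}(j+1)^4/c_1\le1/10$. Constants $C$ do not depend on $k$ or $p$.

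\subsection{The shear}
Let $(\xi_k)$ be a dense sequence in $\Delta^{N-2}$ and put $u_k=(1,\xi_k)$; if $N=2$, put $u_k=1$. Let $Q_k(z,\zeta)\in\C^2$ consist of the first two components of $f^{n_k}(z,\zeta u_k)$. Then $Q_k(z,0)=(z+n_k,0)$. Write $\partial_\zeta Q_k(z_k,0)=(T_k,P_k)$.

\begin{lemma}\label{LM_shear}
We have $|T_k|\ge\eps k^k/2$ and $e^{-Cn_k\log n_k}\le|P_k|\le2$.
\end{lemma}
\begin{proof}
Let $(W_m,U_m)\in\C\times\C^{N-2}$ be the $y$-component of the image of the vector $(0,u_k)$ under $df^m(z_k,0)$. Then $T_k=\eps\sum_{m=1}^{n_k}W_m$ and $P_k=W_{n_k}$. By Lemma~\ref{LM_a}(b),(d), it suffices to show that
$$W_m=\theta_m\prod_{j<m}a(z_k+j),\qquad|\theta_m-1|\le1/2,\qquad m\le n_k.$$
For $N=2$ we have $\theta_m=1$. For $N\ge3$, evaluate $a$ and $\eta$ at $z_k+m$ and put $e_m=2\eta/a$, so that $\sum_{m<n_k}e_m\le1/10$. Suppose $|U_m|\le|W_m|$, as is the case for $m=0$. Since $|\partial_wp(z,0)|\le1$, linearizing \eqref{EQ_f3} gives
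$$|W_{m+1}-aW_m|\le e_ma|W_m|,\qquad|U_{m+1}|\le e_ma|W_m|\le|W_{m+1}|.$$
By induction, $|\theta_m-1|\le e^{1/10}-1$.
\end{proof}

So $Q_k$ is invertible near $(z_k,0)$. Let $\Phi_k$ be its local inverse followed by $(z,\zeta)\mapsto(z,\zeta u_k)$, and put $\gamma_k(w)=\Phi_k(r_k,w)$. Then
$$\gamma_k(0)=(z_k,0),\qquad\gamma_k'(0)=(-T_k,u_k)/P_k.$$

\begin{lemma}\label{LM_const}
Let $h$ be a holomorphic function near $(1,0)\in X$. Suppose that, for each $m\ge1$, the $m$-th Taylor coefficient of $h\circ\gamma_k$ at $0$ is $O(k^{-k})$ as $k\to\infty$. Then $h$ is constant.
\end{lemma}
\begin{proof}
The case $m=1$ shows that $T_k\,\partial_zh(z_k,0)$ is bounded, so $\partial_zh(z_k,0)=O(k^{-k})$. Since $z_k-1=1/(k+1)$, it follows that $\partial_zh(\cdot,0)$ vanishes to infinite order at $1$. We may thus assume $h(z,0)\equiv0$.

Suppose $h\not\equiv0$. Let $h_m(z,y)$, $m\ge1$, be the first non-zero term in the homogeneous expansion of $h$ in $y$, and write $h_m=(z-1)^j\big(q(y)+O(z-1)\big)$ with $q\not\equiv0$. The $m$-th Taylor coefficient of $h\circ\gamma_k$ is $h_m(z_k,u_k)/P_k^m$. Hence $q(u_k)\to0$. As $q$ is homogeneous and $(\xi_k)$ is dense, $q\equiv0$, a contradiction.
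\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_Z}\,(i)]
First let $D=X$ with $N=2$, and let $f$ be given by \eqref{EQ_f2}. Since $a(r_k)=0$,
$$f^{n_k+1}(\gamma_k(w))=f(r_k,w)=(r_k+1,0).$$
Hence $\varphi^{n_k+1}\circ h\circ\gamma_k$ is constant, and so is $h\circ\gamma_k$. By Lemma~\ref{LM_const}, applied in a chart of $Y$, the map $h$ is constant.

A general $D$ has a holomorphic retract $D_0$ biholomorphic to $\B^2$ if its rank is $1$, and to $\Delta^2$ otherwise (use the polydisc theorem and the Peirce projections \cite{Lo}, or see \cite{Mo}). Let $\pi\colon D\to D_0$ be a retraction and let $f_0$ be the above map of $D_0$. Then $f=f_0\circ\pi$ is parabolic with step identically zero. If $h\circ f=\varphi\circ h$, then $h|_{D_0}$ is constant. So $\varphi\circ h=h\circ f$ is constant, and hence so is $h$.
\end{proof}

\subsection{The univalent example}
Let $N\ge3$. When $k$ is understood we write
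$$n=n_k,\qquad r=r_k,\qquad d=n^3,\qquad R=e^{-n^2},\qquad\rho=e^{-n^5}.$$
Let $B_k$ be the bidisc of radius $R$ about $(r,0)$. Fix $c_0>0$ so small that
$$K=\{(z,y)\colon\operatorname{dist}(z,[1,2])\le2c_0,\ |y|\le2c_0\}\subset X,$$
and define $K_0$ in the same way with $c_0$ in place of $2c_0$.

We use a quantitative inverse function theorem, which follows from the Cauchy estimates and the contraction principle. Let $\Psi$ be a holomorphic map to $\C^m$ from the polydisc of radius $c_0$ about $x\in\C^m$, with $|\Psi|\le M$ and $|\det d\Psi(x)|\ge J$, where $J\le1\le M$. Then the local inverse of $\Psi$ at $x$ is holomorphic on the polydisc of radius $J^2M^{-2m}/C(c_0,m)$ about $\Psi(x)$, with values in the original polydisc.

On $K$ we have $|f^j|\le3n$ for $j\le n$, and thus $|\det df^n|\ge e^{-Cn^7}$ by Lemma~\ref{LM_self}. Using also Lemma~\ref{LM_shear}, we obtain the following for all large $k$, uniformly in $p$.
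\begin{enumerate}
\item[(A)] For $x\in K_0$, the set $f^n(K)$ contains the polydisc of radius $e^{-Cn^7}$ about $f^n(x)$.
\item[(B)] The map $\Phi_k$ is holomorphic from $B_k$ to $K_0$, and
$$f^n(\Phi_k(z,w))=(z,w,\psi_k(z,w)),\qquad\psi_k(z,0)=0,\qquad|\psi_k|\le e^{-n^6/3}.$$
\end{enumerate}
The last bound holds because $|t'|\le11|\eta|$ in \eqref{EQ_f3}, and the first coordinate $z-1-\eps w$ of $f^{n-1}(\Phi_k(z,w))$ has modulus at least $n-1$.

Thus $f^n(K)$ contains a very thin neighborhood of the graph of $\psi_k$. We choose $p$ so that a piece of the surface $\{v=0\}$ lies in this neighborhood. Note that $\psi_k$ itself depends on $p$.

\begin{lemma}\label{LM_p}
There is an admissible $p$ such that, for all large $k$, the map $p-\psi_k$ vanishes to order at least $n_k^3$ at $(r_k,0)$.
\end{lemma}
\begin{proof}
Put $\beta_k=4^{-k}$ and $E_k(z)=\exp(-\beta_kz^6)$. Since $n_k\ge100^k$, we have $\beta_k\ge n_k^{-1/2}$. For a large $k_0$, we construct inductively holomorphic maps $p_k$, $k\ge k_0$, such that
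\begin{equation}\label{EQ_pk}
|p_k(z,w)|\le2^{-k}|w|\,|E_k(z)|^{1/2}\qquad\text{on }S\times\Delta.
\end{equation}
Suppose this is done below $k$. Then $\tilde p=\sum_{k_0\le l<k}p_l$ is admissible and $|\tilde p|\le|w||E_k|^2$. Let $\tilde\psi$ be the map $\psi_k$ associated with $\tilde p$. Let $\Pi(z)=\prod_\nu(z-\nu)^d$, where $\nu$ runs over the points $z_l+j\ne r$ with $l\le k$ and $0\le j\le n_l$. There are at most $2n$ such points, all in $[1,r-1]$. So $|\Pi|\ge2^{-2n^4}$ on $B_k$, and by (B),
$$F:=\frac{\tilde\psi-\tilde p}{E_k\Pi}\qquad\text{satisfies}\qquad|F|\le2^{2n^4+1}e^{-\beta_kn^6/2}\quad\text{on }B_k.$$
Let $q$ be the Taylor polynomial of $F$ at $(r,0)$ of degree $d-1$, and put $p_k=E_k\Pi q$. The polynomial $q$ is divisible by $w$, and its coefficients are at most $R^{-d}\sup|F|=e^{n^5}\sup|F|$. Hence on $S\times\Delta$,
$$|\Pi q|\le|w|\,(|z|+r)^{3n^4}\exp(Cn^5-\beta_kn^6/2).$$
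Treating $|z|\le n$ and $|z|\ge n$ separately, we see that
$$(|z|+r)^{3n^4}|E_k(z)|^{1/2}\le(|z|+r)^{3n^4}e^{-\beta_k|z|^6/4}\le e^{Cn^5}.$$
As $\beta_kn^6\ge n^{11/2}$, this proves \eqref{EQ_pk} if $k_0$ is large.

The sum $p=\sum_{k\ge k_0}p_k$ is admissible. The $(d-1)$-jet of $\psi_k$ at $(r,0)$ depends only on the $(d-1)$-jets of $p$ at the points $(z_k+j,0)$, $0\le j<n$. At these points every $p_l$ with $l\ge k$ vanishes to order at least $d$. So $\psi_k$ and $\tilde\psi$ have the same $(d-1)$-jet at $(r,0)$. By construction this is the jet of $\tilde p+p_k$. It is also the jet of $p$, since every $p_l$ with $l>k$ vanishes to order at least $d$ at $(r,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_Z}\,(ii)]
Let $f$ be given by \eqref{EQ_f3} with $p$ as in Lemma~\ref{LM_p}. Let $h$ belong to the intersection in the statement; we may assume $|h|\le1$ on $K$. Fix a large $k$ and write $h=H\circ f^{n+1}$ with $H\in\mathcal O(X)$.

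On the closed bidisc $B'$ of radius $\rho$ about $(r,0)$, the Schwarz lemma gives
$$|p-\psi_k|\le2(\rho/R)^d=2e^{n^5-n^8}.$$
By (A) and (B), $(z,w,p(z,w))\in f^n(K)$ for $(z,w)\in B'$. Therefore
$$g(z,w):=H\big(f(z,w,p(z,w))\big)=\sum_{j\ge0}g_j(z)w^j$$
is holomorphic near $B'$ and bounded by $1$ on $B'$. So $|g_j(z)|\le\rho^{-j}$ for $|z-r|\le\rho$. Since $h(\Phi_k(z,w))=H(f(z,w,\psi_k(z,w)))$, Lemma~\ref{LM_p} shows that, for $m<d$, the number $g_m(r)$ is the $m$-th Taylor coefficient of $h\circ\gamma_k$.

Put $\omega=6\eta/a$. The function $1/\omega$ is holomorphic and vanishes at $r$. On the circle $\Gamma=\{|z-r|=\rho\}$, Lemma~\ref{LM_a}(c) gives
$$|\omega|\le Cn^2\rho^{-2}e^{-n^6/2}\le\rho\,e^{-n^6/3}.$$
For $z\in\Gamma$, formula \eqref{EQ_f3} with $v=0$ and $w=\omega(z)$ yields
$$f\big(z,\omega(z),p(z,\omega(z))\big)=\big(z+1+6\eps\eta(z),\,6\eta(z),\,0\big).$$
The right-hand side is holomorphic on the whole disc $|z-r|\le\rho$ and takes values in $X$. Hence $g(z,\omega(z))$ extends holomorphically from $\Gamma$ to this disc. For $m\ge1$ we obtain
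$$0=\frac1{2\pi i}\int_\Gamma\frac{g(z,\omega(z))}{\omega(z)^m}\,\frac{dz}{z-r}=g_m(r)+\sum_{j>m}\frac1{2\pi i}\int_\Gamma g_j\,\omega^{j-m}\,\frac{dz}{z-r},$$
because the terms with $j<m$ vanish by Cauchy's theorem. Consequently
$$|g_m(r)|\le\rho^{-m}\sum_{l\ge1}e^{-ln^6/3}\le2\exp(mn^5-n^6/3).$$
For each fixed $m$ this is $O(k^{-k})$. By Lemma~\ref{LM_const}, $h$ is constant.

A solution of the Abel equation satisfies $\Theta=(\Theta-n)\circ f^n$ for all $n$. It would therefore be constant, which is absurd. In case (i) the same conclusion follows by taking $Y=\C$ and $\varphi(\zeta)=\zeta+1$.
\end{proof}

\begin{corollary}\label{COR}
For $N\ge3$, both $\B^N$ and $\Delta^N$ have a univalent parabolic self-map whose abstract basin $\Omega$ carries no non-constant holomorphic function. In particular, $\Omega$ is neither Stein nor biholomorphic to a domain in $\C^N$.
\end{corollary}
\begin{proof}
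Take $f$ as in Theorem~\ref{TH_Z}\,(ii). By \cite{AB}, the connected $N$-dimensional manifold $\Omega$ comes with a univalent map $\sigma\colon D\to\Omega$ and $\varphi\in\Aut(\Omega)$ such that $\sigma\circ f=\varphi\circ\sigma$. If $G\in\mathcal O(\Omega)$, then $G\circ\sigma=(G\circ\varphi^{-n}\circ\sigma)\circ f^n$ for all $n$. So $G$ is constant on the open set $\sigma(D)$, and hence on $\Omega$.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether Theorem~\ref{TH_A} holds on every convex domain, since the proof of Proposition~\ref{PR_aut} uses the algebraic structure of the automorphism group. Nor do we know whether the Abel equation can fail to have a solution for a \emph{univalent} parabolic self-map of $\Delta^2$ or $\B^2$.
\end{remark}

\end{document}
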